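\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{Hit and run algorithms for Mallows permutation models with $L^1$ and $L^2$ distances: cutoff throughout the critical scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the hit and run algorithms for Mallows permutation models with $L^1$ and $L^2$ distances at the scales $\beta=\theta/n$ and $\beta=\theta/n^2$, where the models have non-trivial permuton limits. Zhong proved that both chains mix in $O(\log n)$ steps when $\theta<1/16$.

We remove this restriction and determine the mixing time. For every $\theta>0$, both chains have total variation cutoff at time $\log n/(2\log(1/\lambda(\theta)))$, with a window of size $O(\log\log n)$. The constant $\lambda(\theta)$ is the largest second eigenvalue in a family of one-dimensional integral operators. The proof combines an entropy contraction theorem for arbitrary bounded monotone weights with a comparison to a product chain.
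\end{abstract}

\section{Introduction}

For $\beta>0$, the Mallows permutation models \cite{Mal} with $L^1$ and $L^2$ distances are the probability measures on $S_n$ given by
\[
\PP_\beta(\sigma)\propto e^{-\beta\sum_i|\sigma(i)-i|},\qquad
\tilde\PP_\beta(\sigma)\propto e^{-\beta\sum_i(\sigma(i)-i)^2}.
\]
We call them the $L^1$ model and the $L^2$ model. Their critical scales are
\begin{equation}\label{scale}
\beta=\theta/n\quad(L^1\text{ model}),\qquad \beta=\theta/n^2\quad(L^2\text{ model}),
\end{equation}
with $\theta>0$ fixed. At these scales the empirical measure of the points $(i/n,\sigma(i)/n)$ has a non-uniform limit with a density \cite{Muk}.

Each model can be sampled by a hit and run algorithm, which alternates between drawing one-sided restrictions and drawing a uniform permutation that obeys them. In this paper we find the mixing times of these two algorithms. For every $\theta>0$ and $\epsilon\in(0,1)$, we prove that
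\begin{equation}\label{main}
t_{mix}(\epsilon)=\frac{\log n}{2\log(1/\lambda(\theta))}+O(\log\log n),
\qquad 0<\lambda(\theta)\le 1-e^{-2\theta}.
\end{equation}
The constant $\lambda(\theta)$ depends on the model and is defined in (\ref{lambda}). The precise statement is Theorem \ref{cutoff}.

\subsection{Earlier work on the hit and run algorithms}

The algorithm for the $L^2$ model is due to Andersen and Diaconis \cite{AD}, and the one for the $L^1$ model to Zhong \cite{Zho}. Using path coupling, Zhong \cite[Theorems 3.2 and 3.4]{Zho} proved that for both chains
\begin{equation}\label{zhong}
t_{mix}(1/4)\le\Big\lceil\frac{\log(8n^2)}{\log(1/(16\theta))}\Big\rceil\qquad\text{if }\theta<1/16.
\end{equation}
His simulations at $\theta=1$ suggest that fast mixing persists beyond this range. To our knowledge, (\ref{zhong}) is the best previous result; the recent account of Borga, F\'eray and Winkler \cite{BFW} reports the same range of $\theta$. Bou-Rabee and Wang \cite{BW} introduced a different sampler for general distances, and proved an $O(n^2\log n)$ bound for an idealized version of it at high temperature.

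The estimate (\ref{main}) covers all $\theta$, includes a matching lower bound, and identifies the leading constant. We do not treat $\theta$ growing with $n$, or the two-parameter model of \cite[Section 4]{Zho}.

\subsection{Entropy methods and cutoff}

Our first step is approximate subadditivity of entropy for weighted permutations. For the uniform measure, such inequalities are due to Carlen, Lieb and Loss \cite{CLL} and, in sharp form, to Bristiel and Caputo \cite{BC}. The route from covariance bounds to subadditivity, and from there to entropy factorization, is taken from \cite{AJKPV,CE,CLV}. Entropy factorization was applied to another auxiliary variable chain, the Swendsen-Wang dynamics, in \cite{BCPSV}.

Reduction to a product chain is a known way to prove cutoff for spin systems on lattices \cite{LS,NS}, where it rests on spatial locality. In our setting all coordinates interact, and the comparison comes from matrix scaling and bounds on permanents, tools that were combined for counting problems in \cite{LSW,Bar}. The fact that fixes the constant in (\ref{main}) is Lemma \ref{linear}: to first order, the interaction between coordinates can only speed up relaxation.

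\bigskip

Section \ref{S2} puts the two algorithms in a common form. Section \ref{S3} proves entropy contraction, which already gives $O(\log n)$ mixing for every $\theta$. Section \ref{S4} proves cutoff.

We write $[n]=\{1,\dots,n\}$ and $\mu(f)=\sum_x\mu(x)f(x)$. We let $d(t)$ be the total variation distance to stationarity after $t$ steps from the worst starting state, and $t_{mix}(\epsilon)=\min\{t:d(t)\le\epsilon\}$.

\section{A common form of the hit and run algorithms}\label{S2}

Let $\Gamma>1$, and let $w_1,\dots,w_n:[n]\to[1,\Gamma]$ be non-decreasing. With the convention $w_i(0)=0$, put
\[
\pi(\sigma)\propto\prod_{i=1}^n w_i(\sigma(i)),\qquad v_i(b)=w_i(b)-w_i(b-1),\qquad r_i(y,b)=\frac{v_i(b)1_{b\le y}}{w_i(y)}.
\]
The hit and run kernel $K$ moves from $\sigma$ to $\sigma'$ in two stages.
\begin{itemize}
\item Draw $B_i$ from $r_i(\sigma(i),\cdot)$, independently for $i\in[n]$. Equivalently, $B_i$ is the least $b$ for which $w_i(b)$ is at least a uniform sample from $[0,w_i(\sigma(i))]$.
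\item Draw $\sigma'$ uniformly from $\mathcal S(B)=\{\tau\in S_n:\tau(i)\ge B_i\text{ for all }i\}$.
\end{itemize}
We write the trajectory as $\sigma^0,B^0,\sigma^1,B^1,\dots$. The two stages sample the two conditional distributions of
\[
\Pi(B,\sigma)\propto 1_{\sigma\in\mathcal S(B)}\prod_i v_i(B_i).
\]
The $\sigma$-marginal of $\Pi$ is $\pi$. We denote its $B$-marginal by $\nu$.

Under (\ref{scale}), the algorithms of \cite[Sections 2.1 and 2.2]{Zho} correspond to $\Gamma=e^{2\theta}$ and $w_i(j)=W(i/n,j/n)$, where
\begin{equation}\label{W}
W(x,y)=e^{2\theta\min(x,y)}\quad(L^1\text{ model}),\qquad W(x,y)=e^{2\theta xy}\quad(L^2\text{ model}).
\end{equation}
For the $L^2$ model this is immediate. The $L^1$ algorithm uses the factors $e^{-2\beta(j-i)_+}$. Conjugating permutations by $i\mapsto n+1-i$ turns these into $e^{-2\beta(i-j)_+}=e^{-2\beta i}e^{2\beta\min(i,j)}$, and the constant $e^{-2\beta i}$ affects neither stage.

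Let $N_j=N_j(B)=\#\{i:B_i\le j\}-j+1$. For every $\tau\in\mathcal S(B)$,
\begin{equation}\label{N}
N_j=\#\{i:B_i\le j\le\tau(i)\},\qquad 1\le N_j\le n-j+1.
\end{equation}
The second stage can be carried out sequentially \cite{AD,Zho}: for $j=1,\dots,n$, choose $\sigma'^{-1}(j)$ uniformly among the $N_j$ unused indices $i$ with $B_i\le j$. In particular $|\mathcal S(B)|=\prod_jN_j$.

\section{Entropy contraction for the hit and run algorithms}\label{S3}

In this section, $C$ denotes a constant that depends only on $\Gamma$ and may change from line to line.

\subsection{Background on relative entropy}

Let $D(\mu\|\pi)=\mu(\log(\mu/\pi))$. We use the chain rule, convexity, the data processing inequality, and Pinsker's inequality $\|\mu-\pi\|_1^2\le2D(\mu\|\pi)$. We also use the standard bounds
\begin{equation}\label{var}
\mu(f)\le D(\mu\|\pi)+\log\pi(e^f),\qquad \mu(E)\le\frac{D(\mu\|\pi)+\log2}{\log(1/\pi(E))},
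\end{equation}
for a function $f$ and an event $E$.

\subsection{Order $\log n$ mixing for bounded weights}

\begin{theorem}\label{contract}
There is $\kappa=\kappa(\Gamma)>0$ such that, for all $n$, all weights as in Section \ref{S2}, and all probability measures $\mu$ on $S_n$,
\[
D(\mu K\|\pi)\le(1-\kappa)D(\mu\|\pi).
\]
Consequently $2d(t)^2\le(1-\kappa)^t\,n\log(\Gamma n)$.
\end{theorem}

\begin{remark}
This gives $t_{mix}(1/4)=O(\log n)$ for both models, uniformly over $\theta$ in any bounded interval. It also covers the weighted models of \cite[Section 2.3]{Zho} with increasing score function $w$, when $\beta w(n)$, respectively $\beta w(n)^2$, is bounded.
\end{remark}

Let $\mathcal P_m(\Gamma)$ be the set of measures $\pi(\sigma)\propto\prod_iw_i(\sigma(i))$ on $S_m$ with all weights in $[1,\Gamma]$, not necessarily monotone. Conditioning on $k$ coordinates gives, after relabeling, a member of $\mathcal P_{m-k}(\Gamma)$. Let $\pi_i$ be the law of $\sigma(i)$. Exchanging two values changes the weight of a permutation by a factor of at most $\Gamma^2$, so
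\begin{equation}\label{marg}
\Gamma^{-2}/m\le\pi_i(a)\le\Gamma^2/m.
\end{equation}

\begin{lemma}\label{cov}
For $\pi\in\mathcal P_m(\Gamma)$ and real functions $g_1,\dots,g_m$ on $[m]$,
\[
\Var_\pi\Big(\sum_ig_i(\sigma(i))\Big)\le\frac Cm\sum_{i,a}g_i(a)^2.
\]
\end{lemma}

\begin{proof}
Consider pairs $\pi,\pi'\in\mathcal P_m(\Gamma)$ whose weight arrays agree outside one line, meaning a row or a column. Let $\epsilon_m$ be the supremum of $|\pi_j(b)-\pi'_j(b)|$ over such pairs and over entries $(j,b)$ not on that line. Set $\epsilon_1=0$. By passing to inverse permutations, it suffices to consider rows.

Let $m\ge2$ and $i\ne j$, and put $f(a)=\pi(\sigma(j)=b\mid\sigma(i)=a)$. This function does not depend on row $i$ of the array. It satisfies $f(b)=0$ and $0\le f\le\Gamma^2/(m-1)$. For $a,a'\ne b$, the arrays left by conditioning on $\sigma(i)=a$ and on $\sigma(i)=a'$ agree outside one column, once columns $a'$ and $a$ are identified. Hence $|f(a)-f(a')|\le\epsilon_{m-1}$. We can therefore write
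\[
f=\tilde f-\tilde f(b)1_{\{b\}},\qquad \max\tilde f-\min\tilde f\le\epsilon_{m-1},\qquad 0\le\tilde f\le\Gamma^2/(m-1).
\]
If the arrays of $\pi$ and $\pi'$ differ only in row $i$, then $\pi_j(b)-\pi'_j(b)=\pi_i(f)-\pi'_i(f)$. By (\ref{marg}), the total variation distance between $\pi_i$ and $\pi_i'$ is at most $1-\Gamma^{-2}$. Thus
\[
\epsilon_m\le(1-\Gamma^{-2})\epsilon_{m-1}+\frac{\Gamma^4}{m(m-1)},
\]
which gives $\epsilon_m\le C/m^2$.

For $i\ne j$ and $a\ne b$, the covariance of $1_{\sigma(i)=a}$ and $1_{\sigma(j)=b}$ is $\pi_i(a)(f(a)-\pi_i(f))=O(m^{-3})$. For distinct entries on a common line the covariance is $O(m^{-2})$, and each variance is $O(m^{-1})$. So the covariance matrix of these $m^2$ indicators has absolute row sums at most $C/m$, and hence norm at most $C/m$.
\end{proof}

\begin{lemma}\label{subadd}
There is $C_0=C_0(\Gamma)$ such that $\sum_iD(\mu_i\|\pi_i)\le C_0D(\mu\|\pi)$ for every $\pi\in\mathcal P_m(\Gamma)$ and every probability measure $\mu$ on $S_m$.
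\end{lemma}

\begin{proof}
Put $H=D(\mu\|\pi)$, $J=e\Gamma^4$, $f_i=\mu_i/\pi_i$, and
\[
g_i=1_{f_i>e^{2J}}\log f_i,\qquad h_i=1_{f_i\le e^{2J}}(f_i-1).
\]
The function $x\log x-x+1$ is at most $(x-1)^2$, and is at most $x\log x$ for $x\ge1$. Hence $D(\mu_i\|\pi_i)\le\mu_i(g_i)+\pi_i(h_i^2)$. We bound the two terms separately.

Apply (\ref{marg}) successively and use $m!/(m-k)!\ge(m/e)^k$. For $A\subseteq[m]$ this gives $\pi(\sigma(i)=a_i\text{ for }i\in A)\le\prod_{i\in A}J\pi_i(a_i)$. Since $e^{g_i}\le1+f_i1_{f_i>e^{2J}}$, expanding the product yields
\[
\log\pi\big(e^{\sum_ig_i(\sigma(i))}\big)\le J\sum_i\mu_i(f_i>e^{2J})\le\frac12\sum_i\mu_i(g_i).
\]
By (\ref{var}), $\sum_i\mu_i(g_i)\le2H$.

Next let $F=\sum_ih_i(\sigma(i))$ and $V=\sum_i\pi_i(h_i^2)$, so that $\mu(F)-\pi(F)=V$. For $0\le s\le e^{-2J}$, the tilt of $\pi$ by $e^{sF}$ lies in $\mathcal P_m(e^2\Gamma)$. By Lemma \ref{cov} and (\ref{marg}), $F$ has variance at most $CV$ under this tilt. Hence $\log\pi(e^{sF})\le s\pi(F)+Cs^2V$, and (\ref{var}) gives $sV\le H+Cs^2V$. A small fixed $s$ yields $V\le CH$.
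\end{proof}

\begin{proof}[Proof of Theorem \ref{contract}]
Let $H=D(\mu\|\pi)$. Let $H_k$ be the average of $D(\mu_A\|\pi_A)$ over the $k$-subsets $A$ of $[n]$, where the subscript denotes the marginal on $A$. The chain rule and Lemma \ref{subadd}, applied conditionally on $\sigma|_A$, give
\[
H_{k+1}-H_k\le\frac{C_0}{n-k}(H-H_k).
\]
Since $H_0=0$, it follows that for $2C_0\le r\le n$,
\begin{equation}\label{block}
H-H_{n-r}\ge H\prod_{j=r+1}^n(1-C_0/j)\ge(r/n)^{2C_0}H.
\end{equation}

We have $r_i(y,1)\ge1/\Gamma$ for all $i,y$. So the first stage can be run as follows. Erase each index independently with probability $1/\Gamma$. Set $B_i=1$ at erased indices, and draw each remaining $B_i$ from a residual distribution that depends only on $i$ and $\sigma(i)$. The next state is then produced from the unerased coordinates by a fixed kernel. By data processing, $D(\mu K\|\pi)\le\E H_{n-R}$, where $R\sim\mathrm{Bin}(n,1/\Gamma)$.

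For $n\ge n_0(\Gamma)$, we have $R\ge n/(2\Gamma)\ge2C_0$ with probability at least $1/2$. Then (\ref{block}) gives the contraction with $\kappa=(2\Gamma)^{-2C_0}/2$. For $n<n_0$, use $\PP(R=n)\ge\Gamma^{-n_0}$. The bound on $d(t)$ follows from Pinsker's inequality and $\pi(\sigma)\ge(\Gamma n)^{-n}$.
\end{proof}

\section{Cutoff for the hit and run algorithms}\label{S4}

We now fix $\theta>0$ and one of the two kernels $W$ in (\ref{W}). Constants depend only on $\theta$, and $n$ is large in terms of $\theta$. We abbreviate $\ell=\log n$.

\subsection{Background on matrix scaling and permanents}\label{S41}

Consider functions on $[0,1]$ that are bounded away from $0$ and $\infty$, modulo scalars, with Hilbert's metric $\sup\log(f/g)-\inf\log(f/g)$. By Birkhoff's theorem \cite{Bir}, an integral operator with kernel in $[1,\Gamma]$ contracts this metric by the factor $(\Gamma-1)/(\Gamma+1)$. As in \cite{FL}, the map
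\[
c\longmapsto\Big(\int_0^1\frac{W(x,\cdot)}{\int_0^1W(x,z)c(z)\,dz}\,dx\Big)^{-1}
\]
is therefore a strict contraction. Let $c$ be its unique fixed point with $\int c=1$. Equivalently, $W(x,y)c(y)$ can be multiplied by a function of $x$ to give a density with uniform marginals. This density is the permuton limit of \cite{Muk}.

The same argument applies to the step kernel with values $w_i(j)$. It gives positive numbers $\alpha_i,c_j$ with $\sum_jc_j=1$ such that the matrix
\[
p_i(j)=\alpha_iw_i(j)c_j
\]
is doubly stochastic. The row and column sums force $\Gamma^{-1}\le\alpha_i\le1$ and $\Gamma^{-1}\le nc_j\le\Gamma$. The ratio of the two kernels is $e^{O(1/n)}$. So the two contractions, and hence their fixed points, are within distance $O(1/n)$:
\begin{equation}\label{cj}
nc_j=c(y)e^{O(1/n)}\qquad\text{for }(j-1)/n\le y<j/n.
\end{equation}

We need two bounds on permanents. A doubly stochastic $n\times n$ matrix has permanent at least $n!/n^n\ge e^{-n}$ \cite{Ego,Fal}. A row-stochastic $n\times n$ matrix $A$ satisfies
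\begin{equation}\label{breg}
\per A\le\exp\Big(-n+2\log(en)\sum_i\max_jA_{ij}\Big).
\end{equation}
This is a known consequence \cite{Sou,Bar} of Br\`egman's theorem \cite{Bre}, which states that a $0$--$1$ matrix with row sums $h_i$ has permanent at most $\prod_i(h_i!)^{1/h_i}$. Indeed, let $h_i=\lfloor1/\max_jA_{ij}\rfloor$. Row $i$ of $A$ is a convex combination of uniform distributions on $h_i$-sets. By multilinearity, $\per A\le\prod_i(h_i!)^{1/h_i}/h_i$, and $h!\le eh(h/e)^h$ gives (\ref{breg}).

\subsection{The cutoff theorem}

Put $\bar c(y)=\int_y^1c$. For $x\in[0,1]$ define
\[
T_x(y)=1+\int_0^y\frac{\partial_bW(x,b)}{\bar c(b)}\,db,\qquad
A_x(y,z)=\sqrt{\frac{c(y)c(z)}{W(x,y)W(x,z)}}\;T_x(\min(y,z)).
\]
The function $T_x$ is non-decreasing and at most $C\log(e/(1-y))$. So $A_x$ is the kernel of a positive semidefinite Hilbert-Schmidt operator on $L^2[0,1]$. Let $\Lambda(x)$ be its second largest eigenvalue, and set
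\begin{equation}\label{lambda}
\lambda=\lambda(\theta)=\sup_{x\in[0,1]}\Lambda(x),\qquad t_*=\frac{\log n}{2\log(1/\lambda)}.
\end{equation}

\begin{theorem}\label{cutoff}
Fix $\theta>0$, and consider the hit and run algorithm for the $L^1$ model with $\beta=\theta/n$ or the $L^2$ model with $\beta=\theta/n^2$. Then $0<\lambda\le1-e^{-2\theta}$. Moreover, there is $C=C(\theta)$ such that for all large $n$,
\begin{align}
d(t)&\le C/\log n&&\text{if }t\ge t_*+C\log\log n,\label{upper}\\
d(t)&\ge1-C/\log n&&\text{if }t\le t_*-C\log\log n.\label{lower}
\end{align}
\end{theorem}

\begin{remark}
The operator $A_x$ is the symmetrized form of a slice sampler on $[0,1]$. From $y$, this sampler draws $u$ uniformly from $[0,W(x,y)]$, and then draws $z$ from the density $c$ conditioned on $W(x,z)\ge u$. The slowest of these one-dimensional chains determines the mixing time on $S_n$.
\end{remark}

\begin{remark}
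Since $\lambda\le2\theta$, the time $t_*$ is less than a quarter of the bound (\ref{zhong}) throughout the range $\theta<1/16$.
\end{remark}

The remaining subsections prove Theorem \ref{cutoff}.

\subsection{The one-coordinate chains}

For both kernels in (\ref{W}),
\begin{equation}\label{reg}
v_i(b)\le C/n\ \ (b\ge2),\qquad \sum_b|v_i(b)-v_{i+1}(b)|\le C/n.
\end{equation}
For the $L^2$ model this follows from the smoothness of $W$. For the $L^1$ model, $W$ is Lipschitz, and $v_i$ and $v_{i+1}$ differ only at $b=i+1$.

Let $\bar c_b=\sum_{j\ge b}c_j$ and $m_j=\bar c_j/c_j$. Then $m_j$ is within a constant factor of $n-j+1$. Also $m_n=1$, and $m_j\ge1+\Gamma^{-2}$ for $j<n$. Define a probability measure on $[n]^2$ by
\[
Q_i(b,y)=\alpha_iv_i(b)c_y1_{b\le y}.
\]
Its marginals are $q_i(b)=\alpha_iv_i(b)\bar c_b$ and $p_i(y)$. Its conditional distributions are $c_y1_{y\ge b}/\bar c_b$ and $r_i(y,b)$. Direct summation gives
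\begin{equation}\label{rect}
Q_i(b\le j\le y)=m_jp_i(j),\qquad Q_i(b\le j<y)=(m_j-1)p_i(j).
\end{equation}
For $b,b'\in[n]$, let
\[
k_i(b,b')=\sum_{y\ge b}\frac{c_y}{\bar c_b}\,r_i(y,b').
\]
On $L^2(q_i)$, the operator $k_i$ is a conditional expectation composed with its adjoint, so it is positive semidefinite. Let $\lambda_i$ be its norm on the subspace $L^2_0(q_i)$ of centered functions. Since $k_i(b,1)\ge1/\Gamma$, we have $\lambda_i\le1-1/\Gamma$.

By Cauchy-Schwarz and (\ref{reg}), every $f\in L^2(q_i)$ satisfies
\begin{equation}\label{smooth}
\|k_if\|_\infty^2\le\|r_if\|_\infty^2\le C\,q_i(f^2)\sum_b\frac{v_i(b)}{\bar c_b}\le C\ell\,q_i(f^2).
\end{equation}

\begin{lemma}\label{limit}
For $i\in[n]$ and $x\in[0,1]$, we have $|\lambda_i-\Lambda(x)|\le C\sqrt\delta$, where $\delta=|x-i/n|+1/n$. The function $\Lambda$ is continuous, and $0<\lambda\le1-e^{-2\theta}$.
\end{lemma}

\begin{proof}
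For $(j-1)/n\le y<j/n$, put $\tilde w(y)=w_i(j)$, $\tilde c(y)=nc_j$ and $\tilde T(y)=\sum_{b\le j}v_i(b)/\bar c_b$. Define $\tilde A$ from these functions as $A_x$ was defined from $W(x,\cdot)$, $c$ and $T_x$. Composing the two conditional expectations in $k_i$ in the opposite order and symmetrizing shows that $\tilde A$ and $k_i$ have the same non-zero eigenvalues.

Integration by parts gives
\[
T_x(y)=\frac{W(x,y)}{\bar c(y)}-\int_0^y\frac{W(x,b)c(b)}{\bar c(b)^2}\,db.
\]
The same identity expresses $\tilde T$ through $\tilde w$, $\tilde c$ and $\int_y^1\tilde c$. By (\ref{cj}), corresponding factors have ratio $e^{O(\delta)}$, so $|\tilde T(y)-T_x(y)|\le C\delta/(1-y)$. Both functions are also at most $C\log(e/(1-y))$. Therefore
\[
\|\tilde A-A_x\|_{HS}^2\le C\delta^2+C\int_0^1(1-y)|\tilde T(y)-T_x(y)|^2\,dy\le C\delta.
\]
Weyl's inequality gives the first claim. Letting $n\to\infty$ gives continuity and the upper bound on $\lambda$. Finally, $T_1$ is strictly increasing, so $A_1$ has rank greater than one and $\lambda>0$.
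\end{proof}

In particular $\max_i\lambda_i\le\lambda+Cn^{-1/2}$. We will often use that for $t\le t_*$ we have $n\lambda^{2t}\ge1$, and that $(\lambda+O(1/\ell))^t$ is then within a constant factor of $\lambda^t$.

\subsection{Comparison with a product chain}

Let $Q=\bigotimes_iQ_i$, $q=\bigotimes_iq_i$ and $\mathbf k=\bigotimes_ik_i$. Let $P$ be the transition matrix of the chain $(B^t)$, which takes values in the support of $\nu$. On this support, define
\[
z_j(B)=\frac{N_j(B)}{m_j}-1,\qquad\Psi(B)=\sum_{j=1}^n\big(z_j-\log(1+z_j)\big).
\]
By (\ref{N}), $1/(Cn)\le1+z_j\le C$. Hence
\begin{equation}\label{psi}
0\le\Psi\le C\ell\sum_jz_j^2.
\end{equation}

\begin{lemma}\label{compare}
The following hold for $B$ in the support of $\nu$.
\begin{enumerate}
\item[(a)] $\log(\nu(B)/q(B))=-\Psi(B)+O(\ell)$. In particular, $\nu\le e^{C\ell}q$ and $\nu(\Psi)\le C\ell$.
\item[(b)] $P(B,B')\le e^{\Psi(B)+C\ell^2}\,\mathbf k(B,B')$ for all $B'$.
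\item[(c)] If $f_i:[n]^2\to\mathbb R$ satisfy $\sum_iQ_i(f_i)=0$ and $\sum_i\|f_i\|_\infty^2\le\rho$, then for $u>0$,
\[
\Pi\Big(\Big|\sum_if_i(B_i,\sigma(i))\Big|\ge u\Big)\le2e^{C\ell-u^2/(16\rho)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The measure $\Pi$ is $Q$ conditioned on the event that $(y_1,\dots,y_n)$ is a permutation. This event has probability $Z=\per(p_i(j))$, and $Z=e^{-n+O(\ell)}$ by Section \ref{S41}. Let $Z(B)$ be its conditional probability given $(b_1,\dots,b_n)=B$.

(a) We have $c_y/\bar c_b=m_y^{-1}\prod_{j=b}^{y-1}(1-1/m_j)$. By (\ref{N}) and $|\mathcal S(B)|=\prod_jN_j$,
\[
Z(B)=\prod_{j<n}\frac{N_j}{m_j}\Big(1-\frac1{m_j}\Big)^{N_j-1}.
\]
Since $N_j\le Cm_j$, the logarithm of the $j$th factor is $\log(1+z_j)-z_j-1+O(1/m_j)$. Thus $Z(B)=e^{-n-\Psi(B)+O(\ell)}$. The claim follows from $\nu(B)=q(B)Z(B)/Z$, and the bound on $\nu(\Psi)$ from $D(\nu\|q)\ge0$.

(b) Assume that $P(B,B')>0$. Summing over the intermediate permutation gives
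\[
P(B,B')=\mathbf k(B,B')\per(A)/Z(B),
\]
where row $i$ of $A$ is the probability vector proportional to $1_{j\ge\max(B_i,B_i')}c_j/w_i(j)$. There is some $\tau\in\mathcal S(B)\cap\mathcal S(B')$, and then $\max_jA_{ij}\le C/(n-\tau(i)+1)$. These bounds sum to at most $C\ell$, so (\ref{breg}) gives $\per A\le e^{-n+C\ell^2}$.

(c) Suppose first that $Q_i(f_i)=0$ and $|f_i|\le1$ for each $i$. Then
\[
\Pi\big(e^{\sum_if_i}\big)=\frac{\per A}{Z}\prod_iQ_i(e^{f_i}),\qquad A_{ij}=\frac{Q_i(e^{f_i}1_{y=j})}{Q_i(e^{f_i})}\le\frac Cn.
\]
By (\ref{breg}) and Hoeffding's lemma, $\log\Pi(e^{\sum_if_i})\le C\ell+\sum_i\|f_i\|_\infty^2$. This remains true without the assumption $|f_i|\le1$, because a function with $\|f_i\|_\infty>1$ can be bounded by $\|f_i\|_\infty^2$ and removed. In general, center each $f_i$, which at most doubles its sup norm, and apply Chernoff's bound.
\end{proof}

Part (b) bounds the entropy cost of replacing one step of $P$ by one step of $\mathbf k$. The next lemma shows that costs paid at early times are discounted at rate $\lambda^2$.

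\begin{lemma}\label{discount}
Let $\xi^1,\dots,\xi^T$ be any process with values in the support of $q$, where $T\le t_*$. Put $\Delta_1=D(\Law(\xi^1)\|q)$ and, for $s\ge2$,
\[
\Delta_s=\E\,D\big(\Law(\xi^s\mid\xi^1,\dots,\xi^{s-1})\,\big\|\,\mathbf k(\xi^{s-1},\cdot)\big).
\]
Then $D(\Law(\xi^T)\|q)\le\sum_{s=1}^T\gamma_s\Delta_s$, where $\gamma_s=C\ell^2\lambda^{2(T-s)}$.
\end{lemma}

\begin{proof}
We prove the inequality for one coordinate and then tensorize.

\paragraph{Part 1}
Consider a process with a single coordinate, with $(q_i,k_i)$ in place of $(q,\mathbf k)$. Let $\mu_s$ be its law at time $s$, let $\mu_0=q_i$, and put $\eta_s=\mu_s-\mu_{s-1}k_i$. By convexity, $D(\mu_s\|\mu_{s-1}k_i)\le\Delta_s$, so $\|\eta_s\|_1^2\le2\Delta_s$.

The measure $\mu'=\mu_{T-1}k_i$ satisfies $\mu'-q_i=\sum_{s<T}\eta_sk_i^{T-s}$. For a unit vector $f\in L_0^2(q_i)$ and $s<T$, (\ref{smooth}) gives $\|k_i^{T-s}f\|_\infty\le C\sqrt\ell\,\lambda^{T-s}$. By Cauchy-Schwarz,
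\[
\chi^2(\mu'\|q_i)=\sup_f\mu'(f)^2\le C\ell T\sum_{s<T}\lambda^{2(T-s)}\Delta_s.
\]
By (\ref{var}),
\[
D(\mu_T\|q_i)=D(\mu_T\|\mu')+\mu_T\big(\log(\mu'/q_i)\big)\le2\Delta_T+\log\big(1+\chi^2(\mu'\|q_i)\big).
\]
Since $T\le C\ell$, this proves the inequality for one coordinate.

\paragraph{Part 2}
Put $\gamma_0=0$ and $\Sigma_s=\sum_{r\ge s}\Delta_r$. Then $\sum_s\gamma_s\Delta_s=\sum_s(\gamma_s-\gamma_{s-1})\Sigma_s$, with non-negative coefficients. By the chain rule, $\Sigma_s$ is the expected relative entropy of $(\xi^s,\dots,\xi^T)$, given the past, with respect to the product chain continued from $\xi^{s-1}$. For $s=1$, the reference is the stationary product chain.

Let $\mathcal G_i$ be generated by the entire trajectories of coordinates $1,\dots,i-1$. Let $\Sigma_{s,i}$ be the expectation of the one-coordinate version of $\Sigma_s$, computed for the law of coordinate $i$ given $\mathcal G_i$. Expand $\Sigma_s$ by the chain rule over coordinates. Its $i$th term differs from $\Sigma_{s,i}$ only by extra conditioning on the coordinates $i+1,\dots,n$ before time $s$. The reference law depends only on $\xi_i^{s-1}$, so convexity gives $\Sigma_s\ge\sum_i\Sigma_{s,i}$. Using the chain rule and convexity once more, and then Part 1,
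\[
D(\Law(\xi^T)\|q)\le\sum_i\E\,D\big(\Law(\xi_i^T\mid\mathcal G_i)\,\|\,q_i\big)
\le\sum_{i,s}(\gamma_s-\gamma_{s-1})\Sigma_{s,i}\le\sum_s\gamma_s\Delta_s.\qedhere
\]
\end{proof}

\subsection{Mixing time upper bound}

To apply Lemma \ref{discount}, we show that $\E\Psi(B^t)$ also decays at rate $\lambda^2$. We do this by following linear statistics of $B^t$.

Let $\mathcal H=\bigoplus_iL_0^2(q_i)$, with inner product $\langle\phi,\phi'\rangle=\sum_iq_i(\phi_i\phi_i')$, and let $k=\bigoplus_ik_i$ act on $\mathcal H$. We also use the inner product $\langle\phi,\phi'\rangle_*=\langle\phi,(1-k)\phi'\rangle$, whose norm satisfies $\|\phi\|^2/\Gamma\le\|\phi\|_*^2\le\|\phi\|^2$. Put $X_\phi(B)=\sum_i\phi_i(B_i)$.

Let $e_j\in\mathcal H$ have components $1_{b\le j}-q_i([j])$. By (\ref{rect}) and double stochasticity, $\sum_iq_i([j])=m_j+j-1$. Together with (\ref{reg}), this gives
\begin{equation}\label{ej}
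X_{e_j}=m_jz_j,\qquad\|e_j\|^2\le\sum_i\sum_{b>j}q_i(b)\le Cm_j^2/n.
\end{equation}

Given $\phi\in\mathcal H$, define $g_i=r_i\phi_i$ and $G_i=k_i\phi_i$ on all of $[n]$. Put
\[
u_i(j)=g_i(j)-G_i(j+1)\ \ (j<n),\qquad u_i(n)=0,\qquad a_j=\sum_ip_i(j)u_i(j).
\]
We have $G_i(j)-G_i(j+1)=u_i(j)/m_j$ for $j<n$, and $G_i(n)=g_i(n)$. Telescoping, we get for $b\le y$
\begin{equation}\label{tele}
g_i(y)-G_i(b)=\sum_ju_i(j)\Big(1_{y=j}-\frac{1_{b\le j\le y}}{m_j}\Big).
\end{equation}
The linearized dynamics will be given by the operator
\[
\mathcal L\phi=k\phi-\sum_j\frac{a_j}{m_j}e_j.
\]

\begin{lemma}\label{linear}
With respect to $\langle\cdot,\cdot\rangle_*$, the operator $\mathcal L$ is self-adjoint and $0\le\mathcal L\le k$. In particular, $\|\mathcal L\phi\|_*\le(\max_i\lambda_i)\|\phi\|_*$.
\end{lemma}

\begin{proof}
We have $\langle e_j,\phi\rangle_*=\sum_iQ_i\big(1_{b\le j}(\phi_i(b)-g_i(y))\big)$. The event $\{y\le j\}$ contributes zero, because $g_i(y)$ is the conditional mean of $\phi_i(b)$ given $y$. On $\{b\le j<y\}$, the conditional means of $\phi_i(b)$ and $g_i(y)$ are $g_i(j)$ and $G_i(j+1)$. So (\ref{rect}) gives $\langle e_j,\phi\rangle_*=(m_j-1)a_j$. If $a_j'$ denotes the coefficients of $\phi'$, then
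\[
\langle\phi',\mathcal L\phi\rangle_*=\langle\phi',k\phi\rangle_*-\sum_j(1-1/m_j)a_ja_j'.
\]
Thus $\mathcal L$ is self-adjoint and $\mathcal L\le k$.

Under $Q_i$, given $b\le j$ and the event $\{y\ge j\}$, the probability that $y=j$ is $1/m_j$. Hence the summands in (\ref{tele}) are martingale differences. By (\ref{rect}),
\[
\langle\phi,k\phi\rangle_*=\sum_iQ_i\big((g_i(y)-G_i(b))^2\big)=\sum_j(1-1/m_j)\sum_ip_i(j)u_i(j)^2.
\]
Since $\sum_ip_i(j)=1$, the inner sum is at least $a_j^2$. Therefore $\mathcal L\ge0$.
\end{proof}

\begin{lemma}\label{decay}
Let $M=n/\ell^{12}$, and suppose that $\Law(\sigma^0)\le e^M\pi$. Then
\[
\E\Psi(B^t)\le C\ell^2n\lambda^{2t}\qquad\text{for }1\le t\le t_*.
\]
\end{lemma}

\begin{proof}
Part 1 gives two estimates that hold for any starting state. Part 2 derives a recursion for linear statistics.

\paragraph{Part 1}
Given $\sigma^t$, each $B_i^t$ equals $1$ with probability at least $1/\Gamma$, independently. By (\ref{N}), $N_j(B^t)$ stochastically dominates $1+\mathrm{Bin}(n-j,1/\Gamma)$. Using $N_j\ge1$ when $m_j\le\ell^2$ and Hoeffding's inequality otherwise, we obtain
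\begin{equation}\label{Nlow}
\PP\big(N_j(B^t)<m_j/\ell^2\text{ for some }j\big)\le ne^{-\ell^2/C}.
\end{equation}

Suppose that $B_i^t=b\le y$. The sequential description and the inequality $N_{j+1}\ge N_j-1$ give
\[
\PP(\sigma^{t+1}(i)=y\mid B^t)=\frac1{N_b}\prod_{j=b}^{y-1}\frac{N_j-1}{N_{j+1}}\le\frac1{N_b}.
\]
Given $\sigma^t$ and $B_i^t=b$, the index $i$ is counted in $N_b$, and there are $n-b$ other indices $i'$ with $\sigma^t(i')\ge b$. So $N_b$ still dominates $1+\mathrm{Bin}(n-b,1/\Gamma)$, and the conditional mean of $1/N_b$ is at most $\Gamma/(n-b+1)$. By (\ref{reg}),
\[
\PP(\sigma^{t+1}(i)=y)\le\sum_b\frac{\Gamma v_i(b)}{n-b+1}\le\frac{C\ell}n\le C\ell\,p_i(y).
\]
Applying the kernel $r_i$, we conclude that
\begin{equation}\label{dom}
\Law(B_i^t)\le C\ell\,q_i\qquad(t\ge1).
\end{equation}

\paragraph{Part 2}
Write $\|\cdot\|_2$ for the $L^2$ norm of a random variable, and let
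\[
V_t=\sup_{\|\phi\|_*\le1}\|X_\phi(B^t)\|_2.
\]
By (\ref{dom}), (\ref{ej}) and (\ref{psi}), respectively,
\begin{equation}\label{V}
V_1\le C\sqrt{n\ell},\qquad\|z_j(B^t)\|_2\le CV_t/\sqrt n,\qquad\E\Psi(B^t)\le C\ell V_t^2.
\end{equation}

Fix $\phi$ with $\|\phi\|_*\le1$. By (\ref{smooth}), $\sum_i\|u_i\|_\infty^2\le C\ell$, and hence $a_j^2\le C\ell/n$. Write $(B,\sigma,B')=(B^t,\sigma^{t+1},B^{t+1})$, evaluate $N_j$ and $z_j$ at $B$, and put
\[
Y_j=\sum_iu_i(j)1_{B_i\le j\le\sigma(i)},\qquad U_j=Y_j-a_jN_j.
\]
Note that $Y_j/m_j=Y_j/N_j+z_ja_j+z_jU_j/N_j$. Summing (\ref{tele}) over $i$, with $(b,y)=(B_i,\sigma(i))$, gives the exact identity
\[
X_\phi(B')=X_{\mathcal L\phi}(B)+R_1+R_2-R_3,
\]
where
\[
R_1=\sum_i\big(\phi_i(B_i')-g_i(\sigma(i))\big),\quad
R_2=\sum_j\Big(u_{\sigma^{-1}(j)}(j)-\frac{Y_j}{N_j}\Big),\quad
R_3=\sum_j\frac{z_jU_j}{N_j}.
\]

Given $\sigma$, the terms of $R_1$ are independent and centered. So $\E R_1^2\le\sum_i\E\phi_i(B_i')^2\le C\ell$ by (\ref{dom}). The terms of $R_2$ are martingale differences for the sequential construction of $\sigma$. So $\E R_2^2\le\sum_i\|u_i\|_\infty^2\le C\ell$.

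For $R_3$, write $U_j=\sum_i(u_i(j)-a_j)1_{B_i\le j\le\sigma(i)}$. By (\ref{rect}), the $Q_i$-means of these summands add up to zero. Their squared sup norms add up to at most $C\ell$. Since $\Law(B,\sigma)\le e^M\Pi$, Lemma \ref{compare}(c) gives
\[
\PP\big(|U_j|>\ell\sqrt M\big)\le2e^{M+C\ell-\ell M/C}\le e^{-M}.
\]
Combine this with (\ref{Nlow}). Outside an event of probability at most $n^{-4}$, we have $|R_3|\le\ell^3\sqrt M\sum_j|z_j|/m_j$. We also have $|R_3|\le n^2$ always, because $|z_j|\le C$ and $|U_j|\le C\sqrt{n\ell}$. By (\ref{V}),
\[
\|R_3\|_2\le C\ell^4\sqrt{M/n}\;V_t+1=CV_t/\ell^2+1.
\]

Lemmas \ref{limit} and \ref{linear} now give $V_{t+1}\le(\lambda+1/\ell)V_t+C\sqrt\ell$. Hence $V_t\le C\sqrt{n\ell}\,\lambda^t$ for $1\le t\le t_*$, and (\ref{V}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cutoff}, upper bound]
Start from any permutation. By Theorem \ref{contract}, the law $\mu$ of the chain after $O(\log\ell)$ steps satisfies $D(\mu\|\pi)\le M/\ell$. Since $\mu((\log(\mu/\pi))_+)\le D(\mu\|\pi)+1$, Markov's inequality shows that the set $\{\mu>e^{M-1}\pi\}$ has $\mu$-measure at most $2/\ell$. Conditioning on its complement changes $\mu$ by at most $2/\ell$ in total variation, and produces a law bounded by $e^M\pi$. Restart the chain from this law.

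Let $T=\lfloor t_*\rfloor$, and apply Lemma \ref{discount} to $B^1,\dots,B^T$. By Lemma \ref{compare}(a), $\Delta_1\le M+C\ell$. By Lemmas \ref{compare}(b) and \ref{decay}, for $2\le s\le T$,
\[
\Delta_s\le\E\Psi(B^{s-1})+C\ell^2\le C\ell^2n\lambda^{2s}.
\]
Since $n\lambda^{2T}\le C$, we obtain $D(\Law(B^T)\|q)\le C\ell^5$. By data processing and Lemmas \ref{compare}(a) and \ref{decay},
\[
D(\Law(\sigma^{T+1})\|\pi)\le D(\Law(B^T)\|\nu)\le C\ell^5+\E\Psi(B^T)+C\ell\le C\ell^5.
\]
By Theorem \ref{contract}, another $O(\log\ell)$ steps reduce this relative entropy to $\ell^{-2}$. Pinsker's inequality and the monotonicity of $d$ give (\ref{upper}).
\end{proof}

\subsection{Mixing time lower bound}

The indices $i$ and $i+1$ move almost identically. We sort many such pairs in a stationary sample, and show that the sorting can still be detected shortly before time $t_*$.

\begin{proof}[Proof of Theorem \ref{cutoff}, lower bound]
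Let $t$ be the largest integer with $n\lambda^{2t}\ge\ell^8$. Then $t=t_*-O(\log\ell)$. Choose $x_*$ with $\Lambda(x_*)=\lambda$, and a set $I$ of $\lfloor n/\ell^2\rfloor$ odd integers $i<n$ with $|i/n-x_*|\le C/\ell^2$. By Lemma \ref{limit}, $\lambda_i\ge\lambda-C/\ell$ for $i\in I$.

For $i\in I$, let $\varphi_i\in L_0^2(q_i)$ be a unit eigenfunction of $k_i$ with eigenvalue $\lambda_i$, extended by zero outside the support of $q_i$. By (\ref{smooth}), $\|\varphi_i\|_\infty\le C\sqrt\ell$. Put
\[
F_i(B)=\varphi_i(B_i)-\varphi_i(B_{i+1}),\qquad S=\sum_{i\in I}\varepsilon_iF_i(B^t),
\]
where $\varepsilon_i=1$ if $F_i(B^0)\ge0$ and $\varepsilon_i=-1$ otherwise. By (\ref{reg}), for all $y,b\in[n]$,
\begin{equation}\label{close}
\|r_i(y,\cdot)-r_{i+1}(y,\cdot)\|_1+\|k_i(b,\cdot)-k_{i+1}(b,\cdot)\|_1+\|q_i-q_{i+1}\|_1\le C/n.
\end{equation}

\paragraph{Part 1}
We show that $S$ is large for the stationary chain. Suppose first that $B^0,\dots,B^t$ is the stationary product chain. If coordinate $i+1$ were an independent copy of coordinate $i$, we would have
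\[
\E[\varepsilon_iF_i(B^t)]=\lambda_i^t\,\E|F_i(B^0)|\ge\frac{2\lambda_i^t}{\|F_i\|_\infty}\ge\frac{\lambda^t}{C\sqrt\ell}.
\]
By (\ref{close}), using the actual law of coordinate $i+1$ changes the expectation by $O(t\sqrt\ell/n)$. This is negligible, as $\lambda^t\ge n^{-1/2}$. Thus $\E S\ge2h$, where $h=|I|\lambda^t/(C_1\sqrt\ell)$ for a suitable constant $C_1$. The terms of $S$ are independent and $h^2/(|I|\ell)\ge\ell^4/C$. By Hoeffding's inequality, $\{S\le h\}$ has probability at most $e^{-\ell^4/C}$.

Now let $B^0,\sigma^1,B^1,\dots$ be the stationary hit and run chain. By Lemma \ref{compare}(a) and (b), the relative entropy of $(B^0,\dots,B^t)$ with respect to the stationary product chain is at most $C\ell+t(\nu(\Psi)+C\ell^2)\le C\ell^3$. So (\ref{var}) gives $\PP(S\le h)\le C/\ell$.

\paragraph{Part 2}
Let $\tau$ be the product of the transpositions $(i,i+1)$ over $i\in I$ with $\varepsilon_i=-1$. Condition on $(B^0,\sigma^1)$, and start a second hit and run chain from $\hat\sigma^1=\sigma^1\circ\tau$.

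Suppose that $\hat\sigma^s=\sigma^s\circ\tau$. By (\ref{close}), we can couple the next stage so that $\hat B_i^s=B_{\tau(i)}^s$ for all $i$, except with probability $C|I|/n$. In that case we may take $\hat\sigma^{s+1}=\sigma^{s+1}\circ\tau$, which is uniform on $\mathcal S(\hat B^s)$. The coupling fails by time $t$ with probability at most $Ct|I|/n\le C/\ell$. When it succeeds, $\sum_{i\in I}F_i(\hat B^t)=S$. By Part 1,
\[
\PP\Big(\sum_{i\in I}F_i(\hat B^t)>h\Big)\ge1-C/\ell.
\]

On the other hand, (\ref{close}) gives $|q(\sum_{i\in I}F_i)|\le C|I|\sqrt\ell/n\le h/2$. By Hoeffding's inequality and $\nu\le e^{C\ell}q$,
\[
\nu\Big(\sum_{i\in I}F_i>h\Big)\le e^{C\ell-\ell^4/C}.
\]
So the total variation distance between $\Law(\hat B^t)$ and $\nu$ is at least $1-C/\ell$. The first stage of the algorithm maps $\Law(\hat\sigma^t)$ and $\pi$ to these two measures, and $\hat\sigma^t$ is obtained from $\hat\sigma^1$ in $t-1$ steps. Therefore $d(t-1)\ge1-C/\ell$, which proves (\ref{lower}).
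\end{proof}

\end{document}
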